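\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{ques}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{Every nontrivial knot has a parabolic representation of some rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim, Kim and Yoon conjectured that the group of every nontrivial knot in $S^3$ has an irreducible $\SL(2,\C)$-representation sending a meridian to $\sm{1&1\\0&1}$. We prove this with the entries allowed to be $n\times n$ matrices: a knot is nontrivial if and only if, for some $n$, its group has an irreducible $\SL(2n,\C)$-representation sending a meridian to $\sm{I&I\\0&I}$. The proof combines a relation in $K_2$ among the peripheral eigenvalues of a hyperbolic pattern with the virtual specialness of branched covers of the companions. We obtain $n=1$ when the Alexander polynomial is nontrivial, and when no two hyperbolic JSJ pieces are nested. For the remaining knots the value $n=1$ is left open.
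\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Background on parabolic representations}
Riley \cite{Ril} introduced parabolic representations of knot groups into $\SL(2,\C)$, described them for two-bridge knots, and reduced them modulo primes to obtain finite quotients. The holonomy of a hyperbolic knot is the best known example. Cho, Kim, Kim and Yoon \cite{CKKY} computed the parabolic representations of knots up to $12$ crossings; see \cite{CKKY2,GM} for later computations and \cite{CPY} for families of positive dimension. The first half of Conjecture~1 in \cite{CKKY} asserts that \emph{every nontrivial knot has an irreducible parabolic representation}. This existence problem is our subject. We do not discuss the second half, on zero-dimensional components.

With no condition on the meridian, existence is a theorem of Kronheimer and Mrowka \cite{KM}, and it implies that the $A$-polynomial is nontrivial \cite{BZ,DG}. This does not produce parabolic representations, because a curve of irreducible characters might reach meridian trace $2$ only at ideal points. To our knowledge, no existence theorem covering all knots was available in any rank.

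\subsection{Parabolic representations of higher rank}
We keep the form of Riley's matrix and replace its entries by $n\times n$ blocks. Our main result, Theorem~\ref{thm:main}, is the following.

\begin{quote}
\emph{A knot $K\subset S^3$ is nontrivial if and only if, for some $n\ge1$, there is an irreducible representation $\rho:\pi_1(S^3\setminus K)\to\SL(2n,\C)$ with}
\[
\rho(\text{meridian})=\begin{pmatrix}I_n&I_n\\0&I_n\end{pmatrix}.
\]
\end{quote}

The conjecture is the statement that $n=1$ suffices. The theorem is already enough for an application of Riley's kind. For almost every prime $p$, the knot group has an absolutely irreducible representation of one fixed rank over a finite field of characteristic $p$ in which the meridian has order $p$ (Corollary~\ref{cor:finite}).

\subsection{Satellite knots}
The difficulty lies in satellites of winding number zero, such as untwisted Whitehead doubles. The pattern, with parabolic meridian, determines a curve of eigenvalues on the companion torus, and the companion determines another. In rank two one needs a common point that comes from actual representations on both sides. But eigenvalue curves can have holes \cite{CL}, and at the common point given by two complete hyperbolic structures the cusp shapes usually disagree. Zentner \cite{Zen} solved a similar gluing problem for splices by staying inside $\mathrm{SU}(2)$. That is not possible here (Remark~\ref{rmk:unitary}).

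Our method does not use any intersection point of the two curves. It matches whole multisets of eigenvalues.

\subsection{Balanced families and flexible knots}
On the pattern side we prescribe roots of unity as the eigenvalues of the companion meridians. For almost all choices we find finitely many rank two representations whose eigenvalues on each companion longitude multiply to $1$ (Theorem~\ref{thm:balanced}). This rests on the $K_2$ relation of Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS}. After twisting by characters, such a family closes up into a cycle, and the weights of its direct sum split as a meridian factor times a longitude factor.

On the companion side we show that, up to a cofactor, every longitude factor occurs (Theorem~\ref{thm:flexible}). This uses the work of Agol \cite{Ago08,Ago13}, Wise \cite{Wis} and Przytycki--Wise \cite{PW}. The closest earlier idea that we know is the virtual extension of representations across JSJ tori, due to Derbez, Liu and Wang \cite{DLW}. It gives a representation of a finite cover, and inducing it back introduces roots of unity among the eigenvalues of the meridian. We therefore take covers of the companions only.

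\subsection{Rank two and final remark}
We prove the conjecture itself for knots with nontrivial Alexander polynomial and for knots with no two nested hyperbolic JSJ pieces (Theorem~\ref{thm:ranktwo}). Section~\ref{sec:comp} computes the balanced families for Whitehead doubles. In general our $n$ depends on the knot and we have no bound for it. So the conjecture remains open, and so does the following weaker form.

\begin{ques}
Is there an $n_0$ such that every nontrivial knot has a parabolic representation of rank at most $2n_0$?
\end{ques}

\section{Preliminaries}

We write $E(K)$ for the exterior of a knot $K\subset S^3$ and $G(K)$ for its group. Longitudes are null-homologous. A compact $3$-manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. All linear representations are finite-dimensional.

\subsection{Parabolic representation}

\begin{defn}
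A \emph{parabolic representation of rank $2n$} of $K$ is an irreducible representation $G(K)\to\SL(2n,\C)$ sending a meridian to a conjugate of $\sm{I_n&I_n\\0&I_n}$.
\end{defn}

The meridians are conjugate and generate $G(K)$, so the condition on the determinant is automatic. For the same reason, a reducible rank two representation with unipotent meridian has abelian, torsion-free image. Thus for $n=1$ we recover the definition of \cite{Ril,CKKY}.

Since $H^2(G(K);\Z/2)=0$, every $\PSL(2,\C)$-representation of $G(K)$ lifts to $\SL(2,\C)$. Twisting by the sign character, we may prescribe the lift of the meridian.

\subsection{Companions}\label{sec:companions}
We use the JSJ decomposition in the form given by Budney \cite{Bud}. Let $K$ be nontrivial, and let $X$ be the JSJ piece containing $T_0=\partial E(K)$. Then $X$ is the exterior of a link $K_0\cup J_1\cup\dots\cup J_r$ in $S^3$, with $r\ge0$, in which the $J_i$ form an unlink, and
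\[
E(K)=X\cup_{T_1}E(C_1)\cup\dots\cup_{T_r}E(C_r)
\]
for nontrivial knots $C_i$, the \emph{companions}. The meridian $\mu_0$ and longitude $\lambda_0$ of $K$ are those of $K_0$. The meridian $\mu_i$ and longitude $\lambda_i$ of $C_i$ are glued to the longitude and meridian of $J_i$, respectively. The JSJ pieces of $E(C_i)$ are the pieces of $E(K)$ that it contains. Put $w_i=\operatorname{lk}(K_0,J_i)$. One of the following holds:
\begin{enumerate}
\item $r=0$ and $K$ is a torus knot;
\item $K$ is a cable of $C_1$ or the connected sum of the $C_i$, and every $w_i\ne0$;
\item $X$ is hyperbolic.
\end{enumerate}
A \emph{graph knot} is a knot with no hyperbolic JSJ piece. The next lemma is standard; compare \cite{CL}.

\begin{lem}\label{lem:extend}
Let $\rho:G(C_i)\to H$ be a homomorphism to a group. Suppose that $A\in H$ commutes with $\rho(\lambda_i)$ and $A^{w_i}=\rho(\mu_i)$. Then $\rho$ extends to $G(K)$ with $\mu_0\mapsto A$ and $\lambda_0\mapsto\rho(\lambda_i)^{w_i}$.
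\end{lem}
\begin{proof}
The complement of $E(C_i)$ in $E(K)$ is the exterior of a knot in a solid torus. Its first homology is freely generated by $\mu_0$ and $\lambda_i$, with $\mu_i=w_i\mu_0$ and $\lambda_0=w_i\lambda_i$. Extend through this homology group.
\end{proof}

\begin{cor}\label{cor:descent}
If $w_i\neq0$ and $C_i$ has a parabolic representation of rank $2n$, then so does $K$.
\end{cor}
\begin{proof}
Apply the lemma with $A=I+(\rho(\mu_i)-I)/w_i$.
\end{proof}

\subsection{Weights}
Let $[M,L]$ be the character of $\pi_1T_i$ with $\mu_i\mapsto M$ and $\lambda_i\mapsto L$, regarded as an element of the group ring $\Z[\C^*\times\C^*]$. If a representation $V$ is diagonalizable on $\pi_1T_i$, its \emph{weight} $\wt_i(V)$ is the sum of the characters that occur, with multiplicity. The weight is additive under direct sums and multiplicative under tensor products. It determines the restriction to $\pi_1T_i$ up to isomorphism.

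Multisets in $\C^*$ will be finite and nonempty. We write $SQ$ for the multiset of all products $xq$ with $x\in S$ and $q\in Q$, and we put $\langle S\rangle=\sum_{x\in S}[1,x]$. Thus $\langle SQ\rangle=\langle S\rangle\langle Q\rangle$.

\subsection{Results on $3$-manifolds}
We use the following four facts. All manifolds are compact and orientable, with boundary a union of tori.

\begin{itemize}
\item[(A)] (Thurston \cite[Chapter 5]{Thu}; see \cite[Appendix B]{BP}.) Let $X$ be hyperbolic, and choose a primitive peripheral element for each cusp. The holonomy lifts to $\SL(2,\C)$. Near the character of any lift, the traces of the chosen elements are local coordinates on the character variety. For large $N$, filling one cusp along a given slope with cone angle $2\pi/N$ gives a hyperbolic orbifold whose singular locus is a closed geodesic.

\item[(B)] (See \cite{Gor98}, and \cite{Gor99} for the collected bounds.) Let $X$ be hyperbolic with at least two boundary tori. If two slopes on one torus both give non-hyperbolic Dehn fillings, their distance is at most $5$.

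\item[(C)] (\cite{Ago13,Wis,PW} and \cite{Ago08}.) Let $\Sigma$ be closed and irreducible, and either hyperbolic or with a hyperbolic JSJ piece. Then $\pi_1\Sigma$ is virtually special, hence virtually RFRS. In particular, for each $g\in\pi_1\Sigma$ of infinite order there are a finite index subgroup $H$, a power $g^\ell\in H$ and a homomorphism $f:H\to\Z$ with $f(g^\ell)\neq0$.

\item[(D)] (\cite[Chapter 6]{Thu}.) The simplicial volume of a knot exterior is proportional to the total volume of its hyperbolic pieces, and these values form a well-ordered set. A Dehn filling of a hyperbolic manifold has strictly smaller simplicial volume.
\end{itemize}

The last assertion of (C) follows from the definition of RFRS: a nontrivial element leaves the defining tower at some stage, and there it has infinite order in the abelianization. Fact (D) is needed only for Theorem~\ref{thm:ranktwo}.

\section{Graph knot companions}

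A graph knot companion can be traded for a Dehn filling of the pattern. Schilder \cite{Sch} uses this device to study $A$-polynomials of satellites.

\subsection{Representations of graph knots}

\begin{lem}\label{lem:graph}
Let $C$ be a nontrivial graph knot with meridian $\mu$ and longitude $\lambda$. There is an integer $s$ with $|s|\geq6$ such that, for every $A\in\PSL(2,\C)$, some homomorphism $G(C)\to\PSL(2,\C)$ sends $\mu$ to $A$ and $\lambda$ to $A^{-s}$. Moreover, every nontrivial torus knot has a parabolic representation of rank two.
\end{lem}
\begin{proof}
Let $C$ be a torus knot of type $(p,q)$, with $p,q\ge2$ coprime. The quotient of $G(C)$ by its center is $\Z/p*\Z/q$. In it $\lambda=\mu^{-s}$ with $s=\pm pq$, and $\mu=xy$ for generators $x,y$ of the two factors. For $A=1$ take the trivial representation. Otherwise put $\alpha=e^{\pi i/p}$, $\beta=e^{\pi i/q}$ and
\[
x\mapsto\pm\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\qquad
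y\mapsto\pm\begin{pmatrix}\beta&0\\c&\beta^{-1}\end{pmatrix}.
\]
The product of the two matrices is not scalar and has trace $\alpha\beta+(\alpha\beta)^{-1}+c$. So for a suitable $c$ it represents a conjugate of $A$. If $A$ is parabolic, the representation is irreducible because its image in $\PSL(2,\C)$ has torsion. A lift is then a parabolic representation.

Any other nontrivial graph knot has a companion $C'$ which is a graph knot with fewer JSJ pieces and has winding number $w\neq0$. By induction $C'$ has an integer $s'$ as in the statement. Apply this to $A^w$ and use Lemma~\ref{lem:extend}. We get $s=s'w^2$.
\end{proof}

\subsection{Filling the pattern}\label{sec:setting}
In the rest of this section and in Sections~\ref{sec:balanced} and \ref{sec:gluing}, we assume that
\begin{equation}\label{eq:H}
X\text{ is hyperbolic and }w_1=\dots=w_r=0.
\end{equation}
Number the companions so that $C_1,\dots,C_m$ have a hyperbolic JSJ piece and $C_{m+1},\dots,C_r$ are graph knots. Put
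\[
Y=X\cup E(C_{m+1})\cup\dots\cup E(C_r),\qquad\partial Y=T_0\cup T_1\cup\dots\cup T_m.
\]
Let $\varphi_i:\pi_1X\to\Z$ be the linking number with $J_i$. All linking numbers in our link vanish. Hence $\varphi_i(\mu_i)=0$, $\varphi_i(\lambda_i)=1$, and $\varphi_i$ is zero on every other boundary torus. For $i\le m$ we extend $\varphi_i$ to $\pi_1Y$ by zero on the added knot exteriors. Each $y\in(\C^*)^m$ then gives a character $\chi_y=\prod_{i=1}^m y_i^{\varphi_i}$ of $\pi_1Y$ with
\begin{equation}\label{eq:chi}
\chi_y|_{\pi_1T_0}=1,\qquad\wt_i(\chi_y)=[1,y_i]\quad(1\le i\le m).
\end{equation}

\begin{prop}\label{prop:fill}
There is a hyperbolic Dehn filling $X'$ of $X$ along $T_{m+1},\dots,T_r$ with the following properties.
\begin{enumerate}
\item The holonomy of $X'$ has a lift in which $\mu_0$ has trace $2$.
\item For every irreducible $\sigma:\pi_1X'\to\SL(2,\C)$ there is an irreducible $\hat\sigma:\pi_1Y\to\SL(2,\C)$ that agrees with $\sigma$ on $\pi_1T_0,\dots,\pi_1T_m$.
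\end{enumerate}
\end{prop}
\begin{proof}
For $j>m$ let $s_j$ be the integer of Lemma~\ref{lem:graph} for $C_j$. The slopes $\lambda_j$ and $\mu_j^{s_j}\lambda_j$ have distance at least $6$. Fill these tori one at a time. At each step the torus $T_0$ is also present, so by (B) one of the two slopes gives a hyperbolic manifold. Let $\mu_j^{t_j}\lambda_j$, with $t_j\in\{0,s_j\}$, be the chosen slopes, and let $X'$ be the result.

The linking number with $K_0$ vanishes on each $T_j$ with $j\geq1$. So it defines a sign character of $\pi_1X'$ that is $-1$ on $\mu_0$. This gives (1).

For (2), pull $\sigma$ back to $\pi_1X$, so that $\sigma(\lambda_j)=\sigma(\mu_j)^{-t_j}$. There is a $\PSL(2,\C)$-representation of $G(C_j)$ with the same projective restriction to $\pi_1T_j$. This is Lemma~\ref{lem:graph} if $t_j=s_j$, and it comes from the abelianization if $t_j=0$. Lift it so that $\mu_j\mapsto\sigma(\mu_j)$. Then $\lambda_j\mapsto\varepsilon_j\sigma(\lambda_j)$ with $\varepsilon_j=\pm1$. The representation $\sigma\otimes\prod_{j>m}\varepsilon_j^{\varphi_j}$ of $\pi_1X$ agrees with these lifts on the tori $T_j$, $j>m$, and with $\sigma$ on the other tori. Gluing gives $\hat\sigma$, which is already irreducible on $\pi_1X$.
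\end{proof}

\section{Balanced families}\label{sec:balanced}

Assume $m\geq1$. Points of $(\C^*)^m$ are multiplied coordinatewise, and $M^a=\prod_iM_i^{a_i}$ for $a\in\Z^m$. A \emph{torsion point} is a point whose coordinates are roots of unity.

\begin{defn}
A \emph{balanced family} over $M\in(\C^*)^m$ is a nonempty list of irreducible representations $\sigma_1,\dots,\sigma_d:\pi_1X'\to\SL(2,\C)$, with points $L_1,\dots,L_d\in(\C^*)^m$, such that each $\sigma_k(\mu_0)$ is conjugate to $\sm{1&1\\0&1}$,
\[
\wt_i(\sigma_k)=[M_i,L_{k,i}]+[M_i^{-1},L_{k,i}^{-1}]\quad(1\le i\le m),
\]
and $L_1L_2\cdots L_d=1$.
\end{defn}

\subsection{A multisection}

\begin{lem}\label{lem:Z}
There are a nonempty Zariski open set $\Omega\subset(\C^*)^m$, an irreducible variety $Z$ with a finite \'etale map $\pi=(M_1,\dots,M_m):Z\to\Omega$, and an algebraic family of irreducible representations $\sigma_z:\pi_1X'\to\SL(2,\C)$, $z\in Z$, with the following properties. Each $\sigma_z(\mu_0)$ is conjugate to $\sm{1&1\\0&1}$. For $1\le i\le m$ there are regular maps $P_i:Z\to\SL(2,\C)$ and $\Lambda_i:Z\to\C^*$ with
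\begin{equation}\label{eq:diag}
P_i^{-1}\sigma_z(\mu_i)P_i=\diag(M_i,M_i^{-1}),\qquad
P_i^{-1}\sigma_z(\lambda_i)P_i=\diag(\Lambda_i,\Lambda_i^{-1}).
\end{equation}
\end{lem}
\begin{proof}
Consider the quasi-affine variety of tuples $(\sigma,P_i,M_i,\Lambda_i)$ satisfying \eqref{eq:diag}, with $\sigma$ irreducible, $\tr\sigma(\mu_0)=2$ and $\sigma(\mu_0)\neq I$. By (A) and Proposition~\ref{prop:fill}(1), we can deform the holonomy so that $\tr\sigma(\mu_0)$ stays equal to $2$ while the traces of $\mu_1,\dots,\mu_m$ fill an open set. Small deformations remain irreducible with $\sigma(\mu_0)\ne I$. When $\tr\sigma(\mu_i)\neq\pm2$, the commuting matrices $\sigma(\mu_i)$ and $\sigma(\lambda_i)$ are simultaneously diagonalizable. So the projection $(M_1,\dots,M_m)$ is dominant. Take the closure of a closed point of its generic fiber, and restrict it over a small enough Zariski open set $\Omega$.
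\end{proof}

\subsection{The norm of a longitude eigenvalue}
Let $\F=\C(Z)$, a finite extension of $\C(M_1,\dots,M_m)$, and let $\nu_i$ be the norm of $\Lambda_i$ for this extension. It has no zeros or poles in $\Omega$, and
\[
\nu_i(M)=\prod_{z\in\pi^{-1}(M)}\Lambda_i(z)\qquad(M\in\Omega).
\]
The following lemma is a several-variable form of the root of unity phenomenon of \cite{CCGLS}, and we adapt the argument given there.

\begin{lem}\label{lem:norm}
Each $\nu_i$ is the product of a constant $\kappa_i\in\C^*$, a Laurent monomial, and integer powers of binomials $M^a-\xi$, where $\xi$ is a root of unity and the binomial has no zero in $\Omega$.
\end{lem}
\begin{proof}
We recall some facts from \cite[\S\S5, 8, 11]{Mil}. Commuting matrices $A,B\in\SL(\F)$ define an element $A\star B$ of $K_2(\F)=H_2(\SL(\F);\Z)$, the commutator of their lifts to the Steinberg group. It is the image of the fundamental class of the torus, and it is bimultiplicative and invariant under simultaneous conjugation. One has
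\[
\diag(u,u^{-1})\star\diag(v,v^{-1})=\{u,v\}^2,\qquad \sm{1&u\\0&1}\star\sm{1&v\\0&1}=1,
\]
where $\{u,v\}$ is the Steinberg symbol.

The family $\sigma_z$ is a representation $\pi_1X'\to\SL(2,\F)$. After conjugation it sends $\mu_0$ to $\sm{1&u\\0&1}$ with $u\neq0$, and hence $\lambda_0$ to $\pm\sm{1&v\\0&1}$. So the class of $T_0$ in $K_2(\F)$ has trivial square. The oriented boundary of $X'$ is zero in $H_2(X';\Z)$. Therefore
\begin{equation}\label{eq:K2}
\prod_{j=1}^m\{M_j,\Lambda_j\}^{4\epsilon_j}=1\quad\text{in }K_2(\F)
\end{equation}
for some signs $\epsilon_j$.

Let $D\subset(\C^*)^m$ be an irreducible hypersurface along which $\nu_i$ has a zero or a pole. The order of $\nu_i$ along $D$ is a positive linear combination of the numbers $v(\Lambda_i)$, where $v$ runs over the discrete valuations of $\F$ above $D$. So $v(\Lambda_i)\neq0$ for one such $v$. All $v(M_j)$ vanish. Applying the tame symbol at $v$ to \eqref{eq:K2} gives
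\[
\prod_{j=1}^mM_j^{4\epsilon_jv(\Lambda_j)}=1\quad\text{on }D.
\]
The exponent vector is nonzero. Hence $D=\{M^a=\xi\}$ for a primitive $a\in\Z^m$ and a root of unity $\xi$. This $D$ misses $\Omega$. Unique factorization of Laurent polynomials finishes the proof.
\end{proof}

\subsection{Existence of balanced families}

\begin{thm}\label{thm:balanced}
There is a balanced family over every torsion point $M$ of $\Omega\cap\Omega^{-1}$.
\end{thm}
\begin{proof}
Distinct roots of unity $\eta,\xi$ satisfy $(\eta-\xi)/(\bar\eta-\bar\xi)=-\eta\xi$. So Lemma~\ref{lem:norm} shows that, at each torsion point of $\Omega$, the number $\nu_i/\overline{\nu_i}$ is $\kappa_i/\overline{\kappa_i}$ times a root of unity.

List the representations $\sigma_z$ and their complex conjugates $\overline{\sigma_z}$, for all $z$ above $M$ and all $z$ above $M^{-1}=\overline M$. Each of them has $M_i$ as an eigenvalue of $\mu_i$. The accompanying eigenvalue of $\lambda_i$ is as follows.
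\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
&\sigma_z&\overline{\sigma_z}\\\hline
\pi(z)=M&\Lambda_i(z)&1/\overline{\Lambda_i(z)}\\
\pi(z)=M^{-1}&1/\Lambda_i(z)&\overline{\Lambda_i(z)}
\end{array}
\]
The product of these eigenvalues over the whole list is
\[
\frac{\nu_i(M)}{\overline{\nu_i(M)}}\cdot\frac{\overline{\nu_i(M^{-1})}}{\nu_i(M^{-1})}.
\]
The factors $\kappa_i/\overline{\kappa_i}$ cancel, so this is a root of unity. Repeating the list a suitable number of times makes the product $1$ for every $i$.
\end{proof}

\section{Flexible knots}

\begin{defn}
A knot $C$ with meridian $\mu$ and longitude $\lambda$ is \emph{flexible} if there is an $N\geq1$ with the following property. For every multiset $S$ in $\C^*$ there is a complex representation $U$ of $G(C)$ such that $U(\mu)^N=I$ and $U(\lambda)$ is diagonalizable, with multiset of eigenvalues $SQ$ for some multiset $Q$.
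\end{defn}

The integer $N$ does not depend on $S$, and it can be replaced by any multiple.

\begin{thm}\label{thm:flexible}
Every knot with a hyperbolic JSJ piece is flexible.
\end{thm}
\begin{proof}
First suppose that the piece containing $\partial E(C)$ is hyperbolic. By (A), choose $N$ so that filling this piece along $\mu$ with cone angle $2\pi/N$ gives a hyperbolic orbifold $\mathcal O$. Let
\[
\Gamma=G(C)/\langle\!\langle\mu^N\rangle\!\rangle .
\]
This group is an amalgam of $\pi_1\mathcal O$ and the groups of the companions of $C$ along their peripheral subgroups. The element $\lambda$ translates along the singular geodesic of $\mathcal O$, so it has infinite order in $\Gamma$.

The kernel of $\Gamma\to\Z/N$ contains $\lambda$ and is the fundamental group of the $N$-fold cyclic branched cover $\Sigma$ of $C$. The manifold $\Sigma$ is glued along incompressible tori from a hyperbolic manifold covering $\mathcal O$ and from finite covers of the companion exteriors. So it is irreducible, and it is hyperbolic or has a hyperbolic JSJ piece. Apply (C) to $\lambda$ and pass to the normal core in $\Gamma$. We obtain a normal subgroup $H\subset\Gamma$ of finite index and a homomorphism $f:H\to\Z$ with
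\[
e:=f(\lambda^\ell)\neq0,\qquad\text{where $\ell$ is the order of $\lambda$ in $\Gamma/H$.}
\]

Let $g_1,\dots,g_k$ represent the orbits of $\langle\lambda\rangle$ on $\Gamma/H$. Each orbit has $\ell$ elements. Put
\[
h_j=g_j^{-1}\lambda^\ell g_j\in H,\qquad f_j(h)=f(g_jhg_j^{-1}),
\]
so that $f_j(h_j)=e$. For a character $\psi:H\to\C^*$, the induced representation $\operatorname{Ind}_H^\Gamma\psi$ has a basis indexed by $\Gamma/H$. On the span of the $j$-th orbit, $\lambda$ acts as a weighted cyclic permutation whose $\ell$-th power is the scalar $\psi(h_j)$. Thus $\lambda$ is diagonalizable there, and its eigenvalues are the $\ell$ distinct $\ell$-th roots of $\psi(h_j)$.

For each $x\in S$ choose $\tilde x\in\C^*$ with $\tilde x^{\,e}=x^\ell$. For $\mathbf x=(x_1,\dots,x_k)\in S^k$ define $\psi_{\mathbf x}=\prod_j\tilde x_j^{\,f_j}$, and put
\[
U=\bigoplus_{\mathbf x\in S^k}\operatorname{Ind}_H^\Gamma\psi_{\mathbf x}.
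\]
We have $\psi_{\mathbf x}(h_j)=x_j^\ell\,\theta_j$, where $\theta_j$ depends only on the $x_t$ with $t\neq j$. So the eigenvalues from the $j$-th orbit are $x_j$ times the $\ell$-th roots of $\theta_j$. As $\mathbf x$ varies, they form a multiset $SQ_j$. Hence $U(\lambda)$ has eigenvalues $SQ$, where $Q$ is the union of the $Q_j$. Since $U$ factors through $\Gamma$, we also have $U(\mu)^N=I$.

If the piece containing $\partial E(C)$ is not hyperbolic, then $C$ has a companion $C'$ with a hyperbolic piece and with winding number $w\neq0$. By induction on the number of pieces, $C'$ is flexible, say with integer $N'$. Given $S$, form $S'$ by choosing a $w$-th root of each element. Let $U'$ be the representation of $G(C')$ provided for $S'$, with cofactor $Q'$. Diagonalize it on the peripheral subgroup, and let $A$ be a diagonal $w$-th root of the image of the meridian. Lemma~\ref{lem:extend} gives a representation $U$ of $G(C)$ with $U(\mu)=A$, so $U(\mu)^{|w|N'}=I$. The eigenvalues of $U(\lambda)$ form $SQ$, where $Q$ consists of the $w$-th powers of the elements of $Q'$.
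\end{proof}

\section{Existence of parabolic representations}

\subsection{Matching the weights}\label{sec:gluing}

\begin{prop}\label{prop:glue}
Under assumption \eqref{eq:H}, the knot $K$ has a parabolic representation. If $m=0$, it has one of rank two.
\end{prop}
\begin{proof}
If $m=0$, then $Y=E(K)$, and we apply Proposition~\ref{prop:fill}(2) to the lift of the holonomy given by Proposition~\ref{prop:fill}(1). Assume $m\geq1$.

By Theorem~\ref{thm:flexible}, the knots $C_1,\dots,C_m$ are flexible with a common integer $N$. Below, $\zeta$ and $\zeta'$ range over the $N$-th roots of unity, and $\zeta c=(\zeta c_1,\dots,\zeta c_m)$. Torsion points are Zariski dense in $(\C^*)^m$. So there is a torsion point $c$ with $\zeta c\in\Omega\cap\Omega^{-1}$ for every $\zeta$. Put
\[
R_i=\sum_\zeta\big([\zeta c_i,1]+[(\zeta c_i)^{-1},1]\big).
\]
Notice that $[\zeta',1]R_i=R_i$.

\smallskip
\emph{The pattern side.} Fix $\zeta$. By Theorem~\ref{thm:balanced}, choose a balanced family $\sigma_1,\dots,\sigma_d$ over $\zeta c$, with points $L_1,\dots,L_d$. Define points of $(\C^*)^m$ by
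\[
y_0=1,\qquad y_k=(L_1\cdots L_k)^2\quad(1\le k\le d).
\]
The family is balanced, so $y_d=y_0$. By \eqref{eq:chi},
\[
\wt_i\big(\hat\sigma_k\otimes\chi_{y_{k-1}L_k}\big)=[\zeta c_i,\,y_{k,i}]+[(\zeta c_i)^{-1},\,y_{k-1,i}].
\]
As $k$ runs from $1$ to $d$, both $y_{k,i}$ and $y_{k-1,i}$ run through the same multiset $S_{\zeta,i}$. Hence the representations
\[
W_\zeta=\bigoplus_{k=1}^d\hat\sigma_k\otimes\chi_{y_{k-1}L_k},\qquad
\Psi_\zeta=\bigoplus_{k=1}^d\chi_{y_k}
\]
of $\pi_1Y$ have weights
\[
\wt_i(W_\zeta)=\big([\zeta c_i,1]+[(\zeta c_i)^{-1},1]\big)\langle S_{\zeta,i}\rangle,\qquad
\wt_i(\Psi_\zeta)=\langle S_{\zeta,i}\rangle .
\]
Now let $\zeta$ vary, and put
\[
W=\bigoplus_\zeta\Big(W_\zeta\otimes\bigotimes_{\zeta'\neq\zeta}\Psi_{\zeta'}\Big),\qquad S_i=\prod_\zeta S_{\zeta,i}.
\]
Then
\begin{equation}\label{eq:W}
\wt_i(W)=R_i\langle S_i\rangle\qquad(1\le i\le m).
\end{equation}

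\emph{The companion side.} By flexibility, $G(C_i)$ has a representation $U_i$ with $U_i(\mu_i)^N=I$ and with $U_i(\lambda_i)$ diagonalizable with eigenvalues $S_iQ_i$. Tensor $U_i$ with the direct sum of the $2N$ characters of $G(C_i)$ given by $\mu_i\mapsto(\zeta c_i)^{\pm1}$. These characters kill $\lambda_i$, so their sum has weight $R_i$. Each character occurring in $U_i|_{\pi_1T_i}$ has the form $[\zeta',L]$, and $[\zeta',L]R_i=[1,L]R_i$. So the tensor product $V_i$ satisfies
\begin{equation}\label{eq:V}
\wt_i(V_i)=R_i\langle S_i\rangle\langle Q_i\rangle .
\end{equation}

\emph{Gluing.} Let $\Theta$ be the direct sum of the characters $\chi_q$ over all $q\in Q_1\times\dots\times Q_m$. Then $\wt_i(\Theta)=n_i\langle Q_i\rangle$ with $n_i=\prod_{j\neq i}|Q_j|$. By \eqref{eq:W} and \eqref{eq:V},
\[
\wt_i(W\otimes\Theta)=\wt_i(V_i^{\oplus n_i})\qquad(1\le i\le m).
\]
So these two representations are isomorphic on $\pi_1T_i$. The group $G(K)$ is obtained from $\pi_1Y$ by amalgamating each $G(C_i)$ along $\pi_1T_i$. Therefore $W\otimes\Theta$ extends to a representation of $G(K)$.

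Let $\rho$ be an irreducible subrepresentation of this extension. On $\pi_1Y$, the representation $W\otimes\Theta$ is a direct sum of irreducible two-dimensional representations $\hat\sigma\otimes\chi_y$. In each of them $\mu_0$ acts by a conjugate of $\sm{1&1\\0&1}$, because $\chi_y(\mu_0)=1$. A submodule of a semisimple module is isomorphic to a direct sum of some of its simple summands. So $\rho$ has rank $2n$ for some $n\ge1$, and $\rho(\mu_0)$ is conjugate to $\sm{I_n&I_n\\0&I_n}$.
\end{proof}

\subsection{Arbitrary knots}

\begin{thm}\label{thm:main}
A knot in $S^3$ is nontrivial if and only if it has a parabolic representation of rank $2n$ for some $n\geq1$.
\end{thm}
\begin{proof}
The group of the unknot is cyclic, so its irreducible representations have rank one. For a nontrivial knot we use induction on the number of JSJ pieces. Torus knots are covered by Lemma~\ref{lem:graph}. If some $w_i\neq0$, apply the inductive hypothesis to $C_i$ and use Corollary~\ref{cor:descent}. By Section~\ref{sec:companions}, the only remaining case is \eqref{eq:H}, which is Proposition~\ref{prop:glue}.
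\end{proof}

\begin{cor}\label{cor:finite}
For every nontrivial knot $K$ there is an $n\ge1$ with the following property. For all but finitely many primes $p$, the group $G(K)$ has an absolutely irreducible representation into $\SL(2n,\F_q)$, for some power $q$ of $p$, in which the meridian has order $p$.
\end{cor}
\begin{proof}
Take $\rho$ as in Theorem~\ref{thm:main}, with $\rho(\mu_0)=\sm{I&I\\0&I}$. By Burnside's theorem, some $4n^2$ elements of its image form a basis of the matrix algebra. Let $\delta\neq0$ be the determinant of their coordinates. The matrix entries of $\rho$ and $\delta^{-1}$ generate a finitely generated subring of $\C$. For all but finitely many $p$, this ring maps onto a finite field of characteristic $p$. Reduce $\rho$ along such a map.
\end{proof}

\subsection{Rank two}
Two JSJ pieces of $E(K)$ are \emph{nested} if one separates the other from $\partial E(K)$. Let $\Delta_K$ denote the Alexander polynomial.

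\begin{thm}\label{thm:ranktwo}
A nontrivial knot $K$ has a parabolic representation of rank two if
\begin{enumerate}
\item no two hyperbolic JSJ pieces of $E(K)$ are nested, or
\item $\Delta_K\neq1$.
\end{enumerate}
\end{thm}
\begin{proof}
Hypothesis (1) passes to the companions, and in case \eqref{eq:H} it forces $m=0$. So the induction in Theorem~\ref{thm:main} gives rank two.

For (2), order knots first by simplicial volume and then by the number of JSJ pieces. By (D) we may use induction on this order. If $r=0$, then (1) applies. Otherwise Seifert's formula \cite{Sei} gives
\[
\Delta_K(t)\doteq\Delta_{K_0}(t)\prod_{i=1}^r\Delta_{C_i}(t^{w_i}).
\]
If $w_i\neq0$ and $\Delta_{C_i}\neq1$ for some $i$, use the inductive hypothesis for $C_i$ and Corollary~\ref{cor:descent}. If not, then $\Delta_{K_0}\neq1$. Abelianizing each $G(C_i)$ kills the meridian $\lambda_i$ of $J_i$ and gives an epimorphism $G(K)\to G(K_0)$ preserving meridians. So it is enough to treat $K_0$. If $X$ is not hyperbolic, then $K_0$ is a torus knot. If $X$ is hyperbolic, then $E(K_0)$ is a Dehn filling of $X$ and has smaller simplicial volume than $E(K)$, so the inductive hypothesis applies.
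\end{proof}

\section{Computation: Whitehead doubles}\label{sec:comp}

An untwisted Whitehead double of a hyperbolic knot $C$ satisfies neither hypothesis of Theorem~\ref{thm:ranktwo}. Here $m=r=1$ and $X'=X$ is the exterior of the Whitehead link. We compute its balanced families directly.

\subsection{The eigenvalue curve}
The two-bridge presentation of the link group is
\[
\langle a,b\mid aw=wa\rangle,\qquad w=bab^{-1}a^{-1}b^{-1}ab,
\]
with $\mu_0=b$, $\lambda_1=a$ and $\mu_1=wa^{-1}$. The other clasp is obtained by inverting $\lambda_1$. For $M\neq0,\pm1$ and $L\neq0,\pm1$, put
\[
\sigma(a)=\begin{pmatrix}L&0\\0&L^{-1}\end{pmatrix},\qquad
\sigma(b)=\begin{pmatrix}1+k&1\\-k^2&1-k\end{pmatrix},\qquad k=\frac{M-1}{M+1}.
\]
The matrix $\sigma(b)$ is parabolic and shares no eigenvector with $\sigma(a)$. With $\delta=L-L^{-1}$, $\alpha=1-k^2\delta/L$ and $\beta=1+k^2\delta L$, the entries of $\sigma(w)$ satisfy
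\[
w_{12}=\delta(1-k)(\alpha-M\beta),\qquad w_{21}=-k^2w_{12},\qquad
w_{11}=L\big(\alpha^2+M(1-\alpha\beta)\big).
\]
So $\sigma$ is a representation exactly when $\alpha=M\beta$, that is, when
\begin{equation}\label{eq:B}
M(M-1)L^4+4ML^2-(M-1)=0.
\end{equation}
In that case $\sigma(\mu_1)=\diag(M,M^{-1})$. At $L=\pm1$ the left side of \eqref{eq:B} equals $(M+1)^2\neq0$, so all four roots $L$ give representations.

\subsection{Balanced families}
The product of the four roots of \eqref{eq:B} is $-1/M$, in agreement with Lemma~\ref{lem:norm}. If $M\ne\pm1$ is a root of unity and $-M$ has order $e$, then the four representations, each repeated $e$ times, form a balanced family over $M$. Proposition~\ref{prop:glue} assembles such families into a parabolic representation of the Whitehead double of $C$.

\begin{rmk}\label{rmk:unitary}
Equation \eqref{eq:B} can be written as
\[
(M-1)L^2-(1-M^{-1})L^{-2}=-4.
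\]
If $|M|=|L|=1$, the left side has absolute value at most $2|M-1|$, so $M=-1$. Hence none of the representations above can be glued to an $\mathrm{SU}(2)$-representation of $G(C)$. To use them in rank two, one would have to find, for every $C$, a non-unitary representation of $G(C)$ with eigenvalues on the curve \eqref{eq:B}. This is the step that the passage to higher rank avoids.
\end{rmk}

\end{document}
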